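\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EQ}{\mathbb{E}_Q}
\newcommand{\Gab}{\mathcal{G}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}
\numberwithin{equation}{section}

\title{Dimension-free stability of Gabor phase retrieval}
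\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grohs and Rathmair [Stable Gabor phase retrieval for multivariate functions, 2022] bounded the error made in recovering a function of $d$ variables from the modulus of its Gabor transform $\Gab$. Their bound involves derivatives of the data, a weight of degree $2d+2$ and a constant that depends on $d$. We prove estimates in the plain $L^2$ norms in which the dimension plays no role. There is an absolute constant $C$ such that for all $d$, all $n$ and all $f,g\in L^2(\R^d)$
$$
\inf_{|a|=1}\|g-af\|_2\le C\|f-\Pi_nf\|_2+C^{n+1}\big\||\Gab g|-|\Gab f|\big\|_2,
$$
where $\Pi_n$ projects onto the Hermite functions of total degree at most $n$. Exponential growth in $n$ cannot be avoided. We also bound the stability constant of every signal by a Poincar\'e-type constant of its spectrogram which tensorizes. This determines the stability constants of all Gaussians and all Hermite functions up to absolute factors. As an application, Lieb's inequality for the Wehrl entropy is stable with a constant independent of the dimension.
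\end{abstract}

\section{Introduction}
\subsection{Motivation}
In \emph{phase retrieval} one observes the moduli of linear measurements of a signal and tries to recover the signal up to a unimodular factor. We consider the following measurements, which model ptychography in optics and heterodyne detection in quantum mechanics.

\begin{definition}
Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$. The Gabor transform of $f\in L^2(\R^d)$ is
$$
\Gab f(x,y)=\int_{\R^d}f(t)\varphi(t-x)e^{-2\pi i t\cdot y}\,dt,\qquad x,y\in\R^d .
$$
\end{definition}

With this normalization $\Gab$ is an isometry in every dimension. The natural errors for signal and data are therefore
$$
\dist(f,g):=\inf_{|a|=1}\|g-af\|_{L^2(\R^d)},\qquad \delta(f,g):=\big\||\Gab g|-|\Gab f|\big\|_{L^2(\R^{2d})} .
$$
The spectrogram $|\Gab f|$ determines $f$ up to a unimodular factor. Two quantitative questions remain.

\smallskip\noindent
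{\bf Stability:} How does $\delta(f,g)$ control $\dist(f,g)$? In particular, how large is the smallest constant $c(f)\in[1,\infty]$ with $\dist(f,g)\le c(f)\delta(f,g)$ for all $g$?

\smallskip\noindent
{\bf Dimension:} Does recovery become less stable as the number of variables grows?

\smallskip
The second question is central for quantum systems, where $d$ is the number of modes. There is reason to expect a bad answer. In dimension $d$ the Gaussian already has a spectrogram that lives on a thin shell of radius about $\sqrt d$, and for mixed states the spectrogram does lose information as $d\to\infty$ (Remark \ref{rem:mixed}). We show that for signals, that is, for pure states, there are stability estimates with no dependence on $d$ at all.

\subsection{Related work}
Phase retrieval from frames is never uniformly stable in infinite dimensions \cite{CCD,AG}, and $c(f)=\infty$ on a dense set of signals \cite{APTW}. Any positive result has to take some property of $f$ into account.

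Following \cite{ADGY}, Grohs and Rathmair used the Poincar\'e and Cheeger constants of the spectrogram for this purpose, first for $d=1$ \cite{GR19} and then for all $d$ \cite{GR22}. The latter paper is our starting point. It measures the data in a Sobolev norm plus a weighted $L^q$ norm with $q>2d$, and its constant depends on $d$. Other norms, windows and notions of connectivity are studied in \cite{GRL2,Ra,FG}.

The first nonzero signals with $c(f)<\infty$ were found only recently, by Bertolini, de Dios Pont, Pineau, Ramos and Taylor \cite{BDPRT}; see also \cite{BR}. They prove that $c(f)<\infty$ for every finite linear combination $f$ of Hermite functions, and they also allow Hermite windows. Their constant depends on $d$ and on $f$. This is the closest earlier result. The linearized problem at Gaussian states is studied in \cite{GDB}.

\subsection{Contribution}
Let $\varphi_\alpha$, $\alpha\in\mathbb N_0^d$, be the Hermite functions, and let $\Pi_n$ be the orthogonal projection onto the span of those with $|\alpha|\le n$. Our main result applies to every pair of signals.

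\begin{lettered}\label{thm:A}
There is an absolute constant $C$ such that for all $d\ge1$, $n\ge0$ and $f,g\in L^2(\R^d)$
$$
\dist(f,g)\le C\|f-\Pi_nf\|_2+C^{n+1}\delta(f,g).
$$
\end{lettered}

In particular $c(f)\le C^{n+1}$ for every $f$ in the range of $\Pi_n$, in any number of variables. This is optimal up to the value of $C$. Since the tail $f-\Pi_nf$ is not amplified, the theorem also gives a modulus of continuity at every other signal, and the rate it gives for signals of finite energy is sharp (Section \ref{sec:noise}).

Our second result covers signals whose degree grows with $d$. It is a form of the Poincar\'e principle of \cite{GR22} without derivatives of the data, without weights and without dependence on $d$. The \emph{causal Poincar\'e constant} $\Lambda(f)$ is introduced in Definition \ref{def:causal} and depends only on the spectrogram. We write $\sigma(f)^2$ for the largest eigenvalue of the covariance matrix of the probability density $|\Gab f|^2/\|f\|_2^2$.

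\begin{lettered}\label{thm:B}
The following statements hold for nonzero signals in all dimensions, with absolute implicit constants.
\begin{enumerate}
\item[(i)] $c(f)\lesssim 1+\Lambda(f)$ for every $f\in L^2(\R^d)$.
\item[(ii)] $\Lambda(f_1\otimes f_2)\le\max\{\Lambda(f_1),\Lambda(f_2)\}$.
\item[(iii)] If $f$ is a tensor product of Hermite functions and of Gaussians $e^{-t\cdot Mt+m\cdot t}$, with $M$ complex symmetric, $\Re M>0$ and $m$ a complex vector, then $c(f)\asymp\sigma(f)$. In particular $c(\varphi_\alpha)\asymp(1+\max_j\alpha_j)^{1/2}$.
\end{enumerate}
\end{lettered}

Theorem \ref{thm:A} also has a consequence outside phase retrieval. Let $\varphi^{(p)}$ be the time-frequency shift of $\varphi$ by $p\in\R^{2d}$. The Wehrl entropy of a density matrix $\varrho$ on $L^2(\R^d)$ is $S(\varrho)=-\int u\log u$, where $u(p)=\langle\varrho\varphi^{(p)},\varphi^{(p)}\rangle$. Lieb \cite{Lieb} proved that $S(\varrho)\ge d$.

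\begin{lettered}\label{thm:C}
There is an absolute constant $c>0$ such that $S(\varrho)-d\ge c\,(1-\sup_pu(p))$ for all $d$ and all $\varrho$.
\end{lettered}

Frank, Nicola and Tilli \cite{FNT} proved this for $d=1$ and described the extension to each fixed dimension. We know of no earlier bound that is uniform in $d$.

All three theorems come from one construction. We realize the Gaussian measure on $\C^d$ by a Brownian motion and add to the path a \emph{complex multiple} of an adapted drift. As the multiple varies, the endpoint runs through a random complex line. Girsanov's theorem controls the signal and the data error along this line, and the Girsanov density is, up to a bounded factor, the squared modulus of a holomorphic function. The drift may depend on both signals, so it can select the direction in which they differ. What remains is a problem in one complex variable.

Several ingredients are borrowed. Passing to the quotient of two Bargmann transforms is the idea of \cite{GR19,GR22}. Dimension-free estimates for analytic functions by reduction to lines appear in \cite{NSV}. Proofs of concentration and of functional inequalities by couplings and drifts go back to \cite{Marton,CHL,Lehec}, and the conditioning in Definition \ref{def:causal} is a coordinatewise form of stochastic localization \cite{Eldan}. Our last step for Theorem \ref{thm:A} is a martingale version of the sharp function argument of \cite{FS}. To our knowledge the use of complex multiples of the drift is new in this context.

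We treat only the Gaussian window. We do not claim a converse to Theorem \ref{thm:B}(i) for general $f$, nor a bound for $\Lambda(f)$ in terms of the Cheeger constant.

\subsection{Preliminaries and Notation}
The letters $b,C$ and the constants implicit in $\lesssim$ and $\asymp$ are absolute and may change from line to line. We write $D_r=\{\zeta\in\C:|\zeta|<r\}$ and $\partial_j=\partial/\partial z_j$.

Let $d\gamma=\pi^{-d}e^{-|z|^2}dz$ on $\C^d$, let $\|\cdot\|$ be the norm of $L^2(\gamma)$, and let $\Fock$ be the space of entire functions in $L^2(\gamma)$. The Bargmann transform $f\mapsto F$ is unitary from $L^2(\R^d)$ onto $\Fock$. It sends $\varphi_\alpha$ to $z^\alpha/\sqrt{\alpha!}$ and satisfies
$$
|\Gab f(x,y)|=|F(z)|e^{-|z|^2/2},\qquad z=\sqrt\pi\,(x-iy);
$$
see \cite[Section 3.4]{Gr}. Hence $\delta=\delta(f,g)=\||G|-|F|\|$, where $G$ is the Bargmann transform of $g$. Both $\dist$ and $\delta$ are invariant under unitary changes of $z$ and under the shifts $F\mapsto F(z-w)e^{z\cdot\bar w-|w|^2/2}$. Since $\bar z_j-\partial_j$ is the adjoint of $\partial/\partial\bar z_j$ in $L^2(\gamma)$, we have
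\begin{equation}\label{eq:cov}
(\partial_j-\bar z_j)F\perp\Fock,\qquad \|(\partial_j-\bar z_j)F\|=\|F\|\qquad(F\in\Fock).
\end{equation}
Whenever $\|F\|=1$ and $G\in\Fock$ we put
$$
d\mu_F=|F|^2d\gamma,\qquad H=G/F,\qquad h=\big||H|-1\big| .
$$
Then $\int h^2d\mu_F=\delta^2$ and $\Var_{\mu_F}(H)=\inf_{c\in\C}\|G-cF\|^2$. Step 1 in the proof of \cite[Theorem 2.3]{GR22}, which uses only the triangle inequality, gives
\begin{equation}\label{eq:unconstrained}
\dist(f,g)\le2\Var_{\mu_F}(H)^{1/2}+\delta .
\end{equation}

\section{On holomorphic functions with similar moduli}
In this section $\Phi\not\equiv0$ and $\Psi$ are entire functions of one variable. We set $W=\Phi\Psi'-\Psi\Phi'$ and
$$
M(r)=\max_{|\zeta|\le r}|\Phi(\zeta)|,\qquad J_q(r)=\int_{D_r}\big||\Psi|-|\Phi|\big|^q|\Phi|^{2-q}\,dA\quad(0\le q\le2).
$$
The following estimates are all the complex analysis that we need.

\begin{theorem}\label{thm:onedim}
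With $K=2M(10)/M(1)$ we have
\begin{equation}\label{eq:doubling}
|W(0)|+|\Phi(0)\Psi(1)-\Psi(0)\Phi(1)|\le K^bJ_1(4).
\end{equation}
Moreover, whatever the growth of $\Phi$,
\begin{equation}\label{eq:wronskian}
|W(0)|\lesssim J_0(1)^{1/3}J_{3/2}(1)^{2/3}.
\end{equation}
\end{theorem}

We begin with the case $\Phi=1$ and with a form of the classical minimum modulus theorem, cf.\ \cite{Levin}.

\begin{lemma}\label{lem:disc}
If $H$ is holomorphic in $D_1$, then $|H'(0)|\lesssim\eta:=\int_{D_1}||H|-1|\,dA$.
\end{lemma}
\begin{proof}
Since $(|H|-1)_+$ is subharmonic, $|H|\le1+C\eta$ on $D_{1/2}$. There is a point $\zeta_1\in D_{1/4}$ with $|H(\zeta_1)|\ge1-C\eta$, and we may assume $H(\zeta_1)\ge0$. The harmonic function $u=1+C\eta-\Re H$ is nonnegative on $D_{1/2}$. Harnack's inequality gives $|H'(0)|=|\nabla u(0)|\lesssim u(\zeta_1)\le2C\eta$.
\end{proof}

\begin{lemma}\label{lem:minmod}
If $M(1)=1$, there is $r\in[2,3]$ such that $|\Phi|\ge K^{-b}$ on $\partial D_r$.
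\end{lemma}
\begin{proof}
Choose $|\zeta_0|=1$ with $|\Phi(\zeta_0)|=1$, and let $a_1,\dots,a_N$ be the zeros in $D_4$. Jensen's formula on the disc of radius $9$ about $\zeta_0$ gives $N\lesssim\log K$. Write $\Phi=U\prod_i(\zeta-a_i)$. Then $|U|\le K$ on $D_{10}$ by the maximum principle, and $|U(\zeta_0)|\ge5^{-N}$. Harnack's inequality for $\log(K/|U|)$ on $D_4$ yields $|U|\ge K^{-b}$ on $\overline{D_3}$. Finally $\int_2^3\log|r-|a_i||\,dr\ge-2$ for each $i$, so $\prod_i|r-|a_i||\ge e^{-2N}$ for some $r\in[2,3]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onedim}]
{\bf Part 1.} By homogeneity let $M(1)=1$, and take $r$ from Lemma \ref{lem:minmod}. As $|\Phi'|\le K$ on $D_9$, we have $|\Phi|\ge K^{-b}/2$ within distance $K^{-b-1}/2$ of $\partial D_r$. Apply Lemma \ref{lem:disc} to $\Psi/\Phi$ on discs of that radius. After enlarging $b$ it gives $|(\Psi/\Phi)'|\le K^bJ_1(4)$ on $\partial D_r$. We integrate along the circle, multiply by $\Phi$ and use the maximum principle. Enlarging $b$ again, we find $c\in\C$ with
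$$
\sup_{D_2}|\Psi-c\Phi|\le K^bJ_1(4).
$$
The left side of \eqref{eq:doubling} is unchanged if $\Psi$ is replaced by $\Psi-c\Phi$. So \eqref{eq:doubling} follows from Cauchy's estimate.

{\bf Part 2.} Fix $b$ as in \eqref{eq:doubling} and an integer $m\ge3b/2+1$. Put $r=10^{-m}/2$ and $k=M(10r)/M(r)\ge1$. We apply \eqref{eq:doubling} to $\Phi(r\,\cdot)$ and $\Psi(r\,\cdot)$ and then use H\"older's inequality:
$$
|W(0)|\lesssim k^bJ_1(4r)\lesssim k^bM(10r)^{2/3}J_{3/2}(1)^{2/3}\le\big(k^mM(r)\big)^{2/3}J_{3/2}(1)^{2/3}.
$$
By the three circles theorem $k^mM(r)\le M(10^mr)=M(1/2)\lesssim J_0(1)^{1/2}$. This proves \eqref{eq:wronskian}.
\end{proof}

\section{Stability and causal Poincar\'e constants}
\subsection{A first stability result}
Think of the spectrogram as the law of a random point whose coordinates are revealed one after another, each through noise that gradually disappears. In the Dirichlet form below, each partial derivative is replaced by its best prediction from what has been revealed so far.

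\begin{definition}\label{def:causal}
Let $\|F\|=1$. Under a probability $Q$, let $Z$ have law $\mu_F$ and let $N$ be an independent complex Gaussian with density $\pi^{-1}e^{-|\cdot|^2}$. Put $\nu_s=\sqrt{(1-s)/s}$. For $H=G/F$ with $G\in\Fock$ set
$$
\En_F(H)=\sum_{j=1}^d\int_0^1\EQ\Big|\EQ\big[\partial_jH(Z)\,\big|\,Z_1,\dots,Z_{j-1},\,Z_j+\nu_sN\big]\Big|^2ds .
$$
The \emph{causal Poincar\'e constant} $\Lambda(f)=\Lambda(F)$ is the smallest $\Lambda\in[0,\infty]$ such that $\Var_{\mu_F}(H)\le\Lambda^2\En_F(H)$ for all such $H$. A general $F\ne0$ is first normalized.
\end{definition}

The conditional expectations exist because $|F|^2|\partial_jH|=|F(\partial_j-\bar z_j)G-G(\partial_j-\bar z_j)F|$ lies in $L^1(\gamma)$ by \eqref{eq:cov}. Without them, $\En_F$ would be, up to a factor, the Dirichlet form used in \cite{GR22}. With them, it is controlled by the data error alone.

\begin{theorem}\label{thm:energy}
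For all $d$ and all $F,G\in\Fock$ with $\|F\|=1$ we have $\En_F(G/F)\lesssim\||G|-|F|\|^2$.
\end{theorem}

Together with \eqref{eq:unconstrained} this gives Theorem \ref{thm:B}(i).

\subsection{Random complex lines}\label{sec:lines}
Under a probability $P$ with expectation $\E$, let $(\beta_t)_{0\le t\le d}$ be a complex Brownian motion with $\E|\beta_1|^2=1$ and augmented filtration $(\B_t)$. The vector $Z$ with coordinates $Z_j=\beta_j-\beta_{j-1}$ has law $\gamma$. For $\|F\|=1$ we define $dQ=|F(Z)|^2dP$. Then $Q$ is equivalent to $P$, and $Z$ has law $\mu_F$ under $Q$. We abbreviate $H(Z)$ and $h(Z)$ to $H$ and $h$.

Let $t=j-1+s$ with $0\le s<1$. Given $\B_t$, the $P$-law of $Z$ is that of $y+Tw$, where $w$ has law $\gamma$ and
\begin{equation}\label{eq:conditional}
y=(Z_1,\dots,Z_{j-1},\beta_t-\beta_{j-1},0,\dots,0),\qquad T=\operatorname{diag}(0,\dots,0,\sqrt{1-s},1,\dots,1).
\end{equation}
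The conditional $Q$-law is obtained by weighting with $|F(y+Tw)|^2$ and normalizing. The same holds at stopping times. Given $Z$, the path consists of independent Brownian bridges, so $(\beta_t-\beta_{j-1})/s$ has the form $Z_j+\nu_sN$. Consequently
\begin{equation}\label{eq:energy}
\En_F(H)=\EQ\int_0^d|a_t|^2dt,\qquad a_t:=\EQ[\partial_jH\mid\B_t]\quad(j-1\le t<j).
\end{equation}

A \emph{control} is a progressively measurable complex process $\theta$ for which $\langle\theta\rangle:=\int_0^d|\theta_t|^2dt$ is bounded. We associate with it
$$
v(\theta)=\Big(\int_{j-1}^j\theta_t\,dt\Big)_{j=1}^d\in\C^d,\qquad X(\theta)=\int_0^d\theta_t\,d\bar\beta_t .
$$
Both are complex linear in $\theta$. For a pencil of controls $\theta^\zeta=\theta^0+\zeta(\theta^1-\theta^0)$, $\zeta\in\C$, the random functions
\begin{equation}\label{eq:slices}
\Phi(\zeta)=F\big(Z+v(\theta^\zeta)\big)e^{-X(\theta^\zeta)},\qquad\Psi(\zeta)=G\big(Z+v(\theta^\zeta)\big)e^{-X(\theta^\zeta)}
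\end{equation}
are therefore entire. We use the notation $W$, $M$, $J_q$ of the previous section for this pair.

\begin{lemma}\label{lem:girsanov}
Suppose that $\langle\theta^\zeta\rangle\le L$ for $\zeta\in D_r$ and that $\theta^0,\theta^1$ vanish before a stopping time $\tau$. Then for $A\in\B_\tau$ and $0\le q\le2$
$$
\E[1_AJ_q(r)]\le\pi r^2e^L\,\EQ[1_Ah^q].
$$
\end{lemma}
\begin{proof}
Fix $\zeta\in D_r$ and write $\theta=\theta^\zeta$. By Girsanov's theorem, $\beta_t+\int_0^t\theta$ is a $(\B_t)$-Brownian motion under the probability with density $|e^{-X(\theta)}|^2e^{-\langle\theta\rangle}$. Neither the process nor the measure has been changed up to time $\tau$. By the strong Markov property, every Borel function $u\ge0$ satisfies
$$
\E\big[1_A\,u(Z+v(\theta))\,|e^{-X(\theta)}|^2e^{-\langle\theta\rangle}\big]=\E[1_A\,u(Z)].
$$
Take $u=||G|-|F||^q|F|^{2-q}$, use $\langle\theta\rangle\le L$ and integrate over $\zeta$.
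\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Fix $k>0$, let $\tilde a_t=a_t1_{\{|a_t|\le k\}}$, and put $S_t=(\int_0^t|\tilde a|^2)^{1/2}$ and $S=S_d$. By \eqref{eq:energy} and monotone convergence it suffices to prove $\EQ S^2\lesssim\EQ h^2$.

{\bf Step 1: One level of the square function.} For $\lambda>0$ define
$$
\theta_t=(2\lambda)^{-1}\,\overline{\tilde a_t}\,1_{\{\lambda<S_t\le2\lambda\}} .
$$
Then $\langle\theta\rangle\le3/4$, with equality if $S>2\lambda$. This control vanishes before $\tau=\inf\{t:S_t>\lambda\}\wedge d$, and it vanishes identically outside $A=\{S>\lambda\}=\{\tau<d\}$. Write $\partial_vH=\sum_jv(\theta)_j\,\partial_jH(Z)$. Since $\theta$ is bounded and adapted,
$$
\EQ\,\partial_vH=\EQ\int_0^d\theta_ta_t\,dt=2\lambda\,\EQ\langle\theta\rangle\ge\lambda\,Q(S>2\lambda).
$$
For the pencil $\theta^\zeta=\zeta\theta$ we have $W(0)=F(Z)^2\partial_vH$, so $\EQ|\partial_vH|=\E[1_A|W(0)|]$. Now \eqref{eq:wronskian}, H\"older's inequality and Lemma \ref{lem:girsanov} give
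$$
\lambda\,Q(S>2\lambda)\lesssim Q(S>\lambda)^{1/3}\,\EQ\big[h^{3/2}1_{\{S>\lambda\}}\big]^{2/3}.
$$

{\bf Step 2: Integration over the levels.} We integrate in $\lambda$ and apply H\"older's inequality twice:
\begin{align*}
\tfrac18\EQ S^2&\lesssim\Big(\int_0^\infty\lambda\,Q(S>\lambda)\,d\lambda\Big)^{1/3}\Big(\int_0^\infty\lambda^{-1/2}\,\EQ\big[h^{3/2}1_{\{S>\lambda\}}\big]d\lambda\Big)^{2/3}\\
&\lesssim(\EQ S^2)^{1/3}\big(\EQ[h^{3/2}S^{1/2}]\big)^{2/3}\le(\EQ S^2)^{1/2}(\EQ h^2)^{1/2}.
\end{align*}
As $S$ is bounded, the claim follows.
\end{proof}

\subsection{Tensor products, Gaussians and Hermite functions}
\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
Let $F=F_1(z')F_2(z'')$ with both factors normalized, and put
$$
H_1(z')=\int H(z',\cdot)\,d\mu_{F_2}=\frac{\langle G(z',\cdot),F_2\rangle}{F_1(z')} .
$$
The numerator belongs to the Fock space in $z'$. The map $z'\mapsto G(z',\cdot)$ is holomorphic with values in the Fock space in $z''$, so derivatives in $z'$ commute with the average. Splitting the sum in Definition \ref{def:causal} into the two groups of variables gives
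$$
\En_F(H)=\En_{F_1}(H_1)+\int\En_{F_2}\big(H(z',\cdot)\big)\,d\mu_{F_1}(z').
$$
The same identity holds with variances in place of $\En$. Compare the two term by term.
\end{proof}

\begin{proposition}\label{prop:examples}
Let $d=1$. Then $\Lambda(e^{\kappa z^2/2})^2\le(1-\kappa^2)^{-1}$ for $0\le\kappa<1$, and $\Lambda(z^k)^2\lesssim k+1$ for $k\ge0$.
\end{proposition}
\begin{proof}
{\bf Part 1: Gaussians.} Under $Q$ and given $\beta_s=y_1+iy_2$, the point $Z$ has density proportional to $\exp(\kappa\Re z^2-|z-\beta_s|^2/(1-s))$. This is a Gaussian whose covariance does not depend on $\beta_s$ and whose mean is $k_+y_1+ik_-y_2$, where $k_\pm=(1\mp\kappa(1-s))^{-1}$. So the martingale $\EQ[H\mid\B_s]$ is a smooth function of $(s,y_1,y_2)$ for $s<1$, with derivatives $k_+a_s$ and $ik_-a_s$ in $y_1$ and $y_2$. It\^o's formula gives
$$
\Var_{\mu_F}(H)=\int_0^1\tfrac12(k_+^2+k_-^2)\,\EQ|a_s|^2\,ds .
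$$
The weight $\frac12(k_+^2+k_-^2)$ is nonincreasing in $s$ and has integral $(1-\kappa^2)^{-1}$. The function $\EQ|a_s|^2$ is nondecreasing, since $a$ is a martingale. Chebyshev's integral inequality proves the first claim.

{\bf Part 2: Monomials.} Let $F=z^k/\sqrt{k!}$. The functions $z^j$, $j\ge-k$, form an orthogonal basis of the space of quotients in $L^2(\mu_F)$, with squared norms $m_j=(k+j)!/k!$. The quadratic form $\En_F$ is rotation invariant. It is also bounded, since $\En_F(H)=\En_F(1+H)\lesssim\EQ|H|^2$ by Theorem \ref{thm:energy}. Hence it is diagonal in this basis, and we must show that $\En_F(z^j)\gtrsim m_j/(k+1)$ for $j\ne0$. With $Y=Z+\nu_sN$ we use
\begin{equation}\label{eq:duality}
\EQ\big|\EQ[Z^{j-1}\mid Y]\big|^2\ge\frac{\big|\EQ[Z^{j-1}\overline{\psi(Y)}]\big|^2}{\EQ|\psi(Y)|^2}.
\end{equation}

For $j=l+1\ge1$ take $\psi(y)=y^l$. The numerator is $m_l^2$. Since $m_{l-i}\le m_l\,(l-i)!/l!$, the denominator is
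$$
\sum_{i=0}^l\binom li^2i!\,\nu_s^{2i}\,m_{l-i}\le m_l(1+\nu_s^2)^l=m_ls^{-l}.
$$
Thus $\En_F(z^j)\ge j\,m_{j-1}=j\,m_j/(k+j)\ge m_j/(k+1)$.

For $j=-l$ with $1\le l\le k$, let $\omega(y)=\max\{1,|y|\}$ and $\psi(y)=\bar y^{\,l+1}\omega(y)^{-2l-2}$. Then
$$
I:=\EQ\big[Z^{-l-1}\overline{\psi(Z)}\big]=\EQ\,\omega(Z)^{-2l-2}\ge\frac1{k!}\int_1^\infty r^{k-l-1}e^{-r}dr\gtrsim\frac{(k-l)!}{(k-l+1)\,k!}.
$$
In particular $I\gtrsim m_{-l}/(k+1)$ and $I\gtrsim1/k!$. It follows that
$$
\EQ\big[|Z|^{-l-1}\omega(Z)^{-l-1}\big]\le I+1/k!\lesssim I .
$$
We have $|\psi|\le\omega^{-l-1}$, the local Lipschitz constant of $\psi$ is at most $(l+1)\omega^{-l-1}$, and $\omega(Z)\le(1+|w|)\,\omega(Z+w)$. So if $\nu_s\le\varepsilon/(l+1)$ with $\varepsilon\le1$, then
$$
|\psi(Y)-\psi(Z)|\le\varepsilon|N|e^{|N|}\omega(Z)^{-l-1}.
$$
For a small absolute $\varepsilon$, the numerator in \eqref{eq:duality} is therefore at least $I^2/4$, and the denominator is $\lesssim I$. These $s$ fill an interval of length $\gtrsim l^{-2}$, while $(z^{-l})'=-lz^{-l-1}$. Hence $\En_F(z^{-l})\gtrsim I$, as required.
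\end{proof}

The matching lower bound holds in general.

\begin{proposition}\label{prop:lower}
If $\sigma(f)<\infty$, then $c(f)^2\ge2\pi\sigma(f)^2$.
\end{proposition}
\begin{proof}
Let $\|F\|=1$. After a unitary change of $z$ we may assume $\Var_{\mu_F}(\Re z_1)=\pi\sigma(f)^2$. Consider
$$
V=(z_1+\partial_1)F=2(\Re z_1)F+(\partial_1-\bar z_1)F\in\Fock .
$$
By \eqref{eq:cov} we have $\inf_c\|V-cF\|^2=4\pi\sigma(f)^2-1$ and $\int|\Im(V/F)|^2d\mu_F\le1$. For $G=F+i\varepsilon V$ this gives $\dist(f,g)^2\ge\varepsilon^2(4\pi\sigma(f)^2-1)$, and $\limsup_{\varepsilon\downarrow0}\delta/\varepsilon\le1$ by dominated convergence. So $4\pi\sigma(f)^2\le c(f)^2+1\le2c(f)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(iii)]
The Bargmann transform of a Gaussian is a multiple of $e^{z\cdot Az/2+w\cdot z}$ with $A$ complex symmetric and $\|A\|<1$. A shift removes $w$, and by Takagi's factorization a unitary change of $z$ makes $A$ diagonal with entries in $[0,1)$. Neither $c(f)$ nor $\sigma(f)$ is affected. So we may assume that $F$ is a product of the one-variable factors in Proposition \ref{prop:examples}. For these, $\pi\sigma^2$ equals $1/(2(1-\kappa))$ and $(k+1)/2$ respectively, and for a product it is the maximum over the factors. Parts (i) and (ii) give $c(f)\lesssim\sigma(f)$, and Proposition \ref{prop:lower} gives the converse.
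\end{proof}

\section{Stable Gabor phase retrieval}
\subsection{The main result}
For Theorem \ref{thm:A} we use random lines that join two prescribed sets. They are provided by the Bou\'e--Dupuis formula \cite{BD}. In our normalization it states that every bounded Borel functional $\Theta$ of the path satisfies
$$
-\log\E\,e^{-\Theta(\beta)}=\inf_\theta\,\E\Big[\Theta\Big(\beta+\int_0^\cdot\theta\Big)+\langle\theta\rangle\Big],
$$
where $\theta$ ranges over the progressively measurable processes with $\E\langle\theta\rangle<\infty$.

\begin{lemma}\label{lem:steer}
If $A\subset\C^d$ is a Borel set with $\gamma(A)\ge e^{-\ell}$, $\ell>0$, then there is a control with $\langle\theta\rangle\le16\ell$ and $P(Z+v(\theta)\in A)\ge7/8$.
\end{lemma}
\begin{proof}
For $\Theta=16\ell\,1_{\{Z\notin A\}}$ the left side of the formula is at most $\ell$. Choose $\theta$ for which the expectation on the right is at most $2\ell$. With probability at least $7/8$ we then have both $Z+v(\theta)\in A$ and $\langle\theta\rangle<16\ell$. Switch $\theta$ off when $\int_0^t|\theta|^2$ reaches $16\ell$.
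\end{proof}

The next proposition shows that the quotient is almost constant with high probability. It assumes only that $|F|^2$ has little mass where $|F|$ is large.

\begin{proposition}\label{prop:concentration}
Let $F,G\in\Fock$ with $\|F\|=1$. Suppose that $\mu_F(|F|>B)\le\eta$, where $B\ge2$ and $0<\eta\le1/4$. Then there is $c\in\C$ such that
$$
\mu_F\Big(|H-c|>(B/\eta)^b\int h\,d\mu_F\Big)\le6\eta .
$$
\end{proposition}
\begin{proof}
The set $\Omega=\{\sqrt\eta\le|F|\le B\}$ satisfies $\mu_F(\Omega)\ge1-2\eta$.

{\bf Step 1: Joining two sets.} Let $A_0,A_1\subset\Omega$ be Borel sets of $\mu_F$-measure at least $\eta$. We claim that there are points $z^0\in A_0$ and $z^1\in A_1$ with
\begin{equation}\label{eq:twopoint}
|H(z^0)-H(z^1)|\le\rho:=(B/\eta)^b\int h\,d\mu_F .
\end{equation}
We have $\gamma(A_i)\ge e^{-\ell}$ with $\ell=\log(B^2/\eta)\ge1$. Take controls $\theta^0,\theta^1$ for these sets from Lemma \ref{lem:steer} and form the functions \eqref{eq:slices}. Then $\langle\theta^\zeta\rangle\le C\ell$ for $\zeta\in D_{11}$. By Lemma \ref{lem:girsanov}, It\^o's isometry and Markov's inequality, each of the six events
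$$
z^i:=Z+v(\theta^i)\in A_i,\quad|X(\theta^i)|^2\le128\ell\quad(i=0,1),\qquad J_0(11)\le e^{C\ell},\qquad J_1(4)\le e^{C\ell}\int h\,d\mu_F
$$
has $P$-probability at least $7/8$. Fix a path for which all six occur. Then $M(10)\le e^{C\ell}$ by the mean value inequality. Also $|\Phi(0)|,|\Phi(1)|\ge e^{-C\ell}$, because $z^i\in\Omega$. So $K\le e^{C\ell}$ in \eqref{eq:doubling}, and
$$
|H(z^0)-H(z^1)|=\frac{|\Phi(0)\Psi(1)-\Psi(0)\Phi(1)|}{|\Phi(0)\Phi(1)|}\le e^{C\ell}\int h\,d\mu_F .
$$
This is \eqref{eq:twopoint}.

{\bf Step 2: Quantiles.} Let $x_0$ be the smallest and $x_1$ the largest number for which $A_0=\Omega\cap\{\Re H\le x_0\}$ and $A_1=\Omega\cap\{\Re H\ge x_1\}$ have $\mu_F$-measure at least $\eta$. Step 1 gives $x_1-x_0\le\rho$. Thus $\Re H\in[x_0,x_0+\rho]$ on $\Omega$ outside a set of measure at most $2\eta$. The same argument applies to $\Im H$. The three exceptional sets have total measure at most $6\eta$, and we enlarge $b$ to absorb a factor $2$.
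\end{proof}

To pass from probability to $L^2$, we apply the proposition conditionally at stopping times. This is possible because the affine substitution \eqref{eq:conditional} does not raise the degree of a polynomial.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The case $f=0$ is trivial, so let $\|F\|=1$. Write $F=p+R$, where $p$ is the Taylor polynomial of degree $n$. Then $\|R\|=\|f-\Pi_nf\|_2$. Let $\eta\le1/4$ be a small absolute constant, to be fixed at the end. We write $\E_\tau=\EQ[\,\cdot\mid\B_\tau]$ and consider the continuous $Q$-martingales
$$
Y_t=\E_tH-\EQ H,\qquad U_t=\E_t\big|R(Z)/F(Z)\big|^2 .
$$
By Doob's inequalities, $Y^*=\sup_t|Y_t|$ lies in $L^2(Q)$, the event $\Gamma=\{\sup_tU_t>\eta/8\}$ satisfies $Q(\Gamma)\le8\|R\|^2/\eta$, and
$$
V:=\sup_t\big(\E_t(Y^*)^{3/2}\big)^{2/3}\quad\text{satisfies}\quad\|V\|_{L^2(Q)}\lesssim\|Y^*\|_{L^2(Q)} .
$$

{\bf Step 1: Oscillation after a stopping time.} We claim that for every stopping time $\tau\le d$
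\begin{equation}\label{eq:oscillation}
\E_\tau|Y_d-Y_\tau|\le2K\,\E_\tau h+2\cdot1_\Gamma+C\eta^{1/3}V,\qquad K=(C3^n/\eta^2)^b\ge1 .
\end{equation}
If $U_\tau>\eta/8$, then $\Gamma$ occurs and the left side is at most $2\E_\tau|H|\le2+2\E_\tau h$. If $\tau=d$, the left side vanishes.

In the remaining case, compose $F,G,p,R$ with the map $w\mapsto y+Tw$ from \eqref{eq:conditional} and divide all four by $\|F(y+T\cdot)\|$. Call the results $\tilde F,\tilde G,\tilde p,\tilde R$. The conditional $Q$-law of $H$ is the law of $\tilde G/\tilde F$ under $\mu_{\tilde F}$. Moreover $\|\tilde R\|^2=U_\tau\le\eta/8$, and so $\|\tilde p\|\le2$. Gaussian hypercontractivity \cite[Chapter 5]{Janson} gives $\int|\tilde p|^4d\gamma\le9^n\|\tilde p\|^4$. At a point where $|\tilde F|>B$, either $|\tilde F|\le2|\tilde R|$, or else $|\tilde F|<2|\tilde p|$ and hence $|\tilde F|^2\le16|\tilde p|^4/B^2$. Therefore
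$$
\mu_{\tilde F}(|\tilde F|>B)\le\eta/2+256\cdot9^n/B^2=\eta\qquad\text{for }B^2=512\cdot9^n/\eta .
$$
By Proposition \ref{prop:concentration}, $H$ lies within $K\E_\tau h$ of a constant, except with conditional probability $6\eta$. The left side of \eqref{eq:oscillation} is at most $\E_\tau|H-\hat H|$, where $\hat H$ is a conditionally independent copy of $H$. H\"older's inequality on the exceptional event gives
$$
\E_\tau|Y_d-Y_\tau|\le2K\,\E_\tau h+2(12\eta)^{1/3}\big(\E_\tau|Y_d-Y_\tau|^{3/2}\big)^{2/3}.
$$
Since $|Y_d-Y_\tau|\le2Y^*$, this proves \eqref{eq:oscillation}.

{\bf Step 2: From oscillation to variance.} For $\lambda>0$ let $\tau_\lambda=\inf\{t:|Y_t|\ge\lambda\}\wedge d$ and $A_\lambda=\{Y^*\ge\lambda\}\in\B_{\tau_\lambda}$. By continuity, $|Y_{\tau_{2\lambda}}-Y_{\tau_\lambda}|\ge\lambda$ on $A_{2\lambda}$. Optional stopping and \eqref{eq:oscillation} yield
$$
\lambda\,Q(A_{2\lambda})\le\EQ\big[1_{A_\lambda}|Y_d-Y_{\tau_\lambda}|\big]\le\EQ[1_{A_\lambda}\Xi],\qquad\Xi:=2Kh+2\cdot1_\Gamma+C\eta^{1/3}V .
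$$
Integration in $\lambda$ gives $\frac18\EQ(Y^*)^2\le\EQ[\Xi\,Y^*]$. Consequently
$$
\|Y^*\|_{L^2(Q)}\le8\|\Xi\|_{L^2(Q)}\le C\big(K\delta+\eta^{-1/2}\|R\|+\eta^{1/3}\|Y^*\|_{L^2(Q)}\big),
$$
with $C$ independent of $\eta$. Fix $\eta$ so that the last term can be absorbed on the left. Since $\Var_{\mu_F}(H)=\EQ|Y_d|^2$, the theorem follows from \eqref{eq:unconstrained}.
\end{proof}

\begin{remark}
By invariance, the Hermite expansion in Theorem \ref{thm:A} may be centred at any point of the time-frequency space. All terms are continuous in $F$ and $G$, so the theorem also holds in infinitely many variables, for the closure of the holomorphic polynomials in $L^2(\gamma^{\otimes\infty})$.
\end{remark}

\begin{remark}\label{rem:mixed}
The theorem has no analogue in which $g$ is a mixed state, even for $f=\varphi$. Take the thermal state with mean photon number $\varepsilon=d^{-2/3}$ per mode. In the variable $z$ its spectrogram is the complex Gaussian law with variance $1+\varepsilon$ in each coordinate. Its Hellinger affinity with $\gamma$ is $(2\sqrt{1+\varepsilon}/(2+\varepsilon))^d\to1$, whereas its overlap with $\varphi$ is $(1+\varepsilon)^{-d}\to0$.
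\end{remark}

\subsection{Noise stability}\label{sec:noise}
If $|\Gab f|$ is observed with an error of $L^2$ norm at most $\varepsilon/2$, then every $g$ that fits the observation equally well satisfies $\delta(f,g)\le\varepsilon$. Theorem \ref{thm:A} bounds the error of every such reconstruction, with no prior assumption on $g$.

\begin{corollary}\label{cor:noise}
Let $\delta(f,g)\le\varepsilon\le1/2$, and let $C\ge e$ be a constant for which Theorem \ref{thm:A} holds.
\begin{enumerate}
\item[(i)] If $\sum_\alpha|\alpha|\,|\langle f,\varphi_\alpha\rangle|^2\le E$, then $\dist(f,g)\lesssim\sqrt{E/\log(1/\varepsilon)}+\sqrt\varepsilon$.
\item[(ii)] If $\|f-\Pi_nf\|_2\le Be^{-\kappa(n+1)}$ for some $\kappa>0$ and all $n$, then $\dist(f,g)\le C(1+B)\,\varepsilon^{\kappa/(\kappa+\log C)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i) use $\|f-\Pi_nf\|_2^2\le E/(n+1)$ with $n=\lfloor\log(1/\varepsilon)/(2\log C)\rfloor$. For (ii) take $n=\lfloor\log(1/\varepsilon)/(\kappa+\log C)\rfloor$.
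\end{proof}

\begin{remark}
The factor $C^{n+1}$ in Theorem \ref{thm:A} is optimal up to the value of $C$. For $n\ge1$ the functions $F=z_1^n+z_2^n$ and $G=z_1^n-z_2^n$ satisfy $\dist(f,g)^2=4\,n!$ and
$$
\delta^2\le4\int\min\{|z_1|,|z_2|\}^{2n}d\gamma=4\,n!\,2^{-n}.
$$
So $c(f)\ge2^{n/2}$.

The rate in Corollary \ref{cor:noise}(i) is sharp already for $d=1$. For $n\ge E$ let $F,G$ be the normalizations of $1\pm\sqrt{E/n}\,z^n/\sqrt{n!}$. Both have energy at most $E$, and $\dist(f,g)^2\ge2E/n$. On the other hand $\delta^2\le4\int|z|^nd\gamma/\sqrt{n!}\lesssim n^{1/4}2^{-n/2}$.
\end{remark}

\subsection{Stability of the Wehrl entropy}
The idea of combining stable phase retrieval with stability of the logarithmic Sobolev inequality is from \cite{BDPRT}, where it is carried out for $d=1$. We use the following result of Dolbeault, Esteban, Figalli, Frank and Loss \cite[Corollary 1.2]{DEFFL}. There is an absolute $c_0>0$ such that, for all $k$, for $dm=e^{-\pi|x|^2}dx$ on $\R^k$ and for all real $U\in H^1(m)$,
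\begin{equation}\label{eq:lsi}
\int|\nabla U|^2dm-\pi\int U^2\log\frac{U^2}{\|U\|_{L^2(m)}^2}\,dm\ge c_0\inf_{c\in\R,\,\xi\in\R^k}\int\big(U-ce^{\xi\cdot x}\big)^2dm .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that $\Delta:=S(\varrho)-d$ is finite.

{\bf Step 1: The modulus of a pure state.} Let $\|f\|_2=1$ and $w=|\Gab f|$, so that $0\le w\le1$, and suppose that $S(f):=-\int w^2\log w^2$ is finite. Almost everywhere $|\nabla w|^2=\pi\sum_j|(\partial_j-\bar z_j)F|^2e^{-|z|^2}$. So \eqref{eq:cov} gives Carlen's identity $\int|\nabla w|^2=\pi d$ \cite{Carlen}. Let $w_r=\chi(\cdot/r)w$ with a smooth cutoff $0\le\chi\le1$ equal to $1$ near the origin, and insert $U=w_re^{\pi|x|^2/2}$ in \eqref{eq:lsi} with $k=2d$. After an integration by parts the left side is
$$
\int|\nabla w_r|^2-\pi\int w_r^2\log\frac{w_r^2}{\|w_r\|_2^2}-2\pi d\|w_r\|_2^2,
$$
which tends to $\pi(S(f)-d)$ as $r\to\infty$. Since $|\Gab\varphi^{(p)}|=e^{-\pi|\cdot-p|^2/2}$, we obtain
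\begin{equation}\label{eq:modulus}
\inf_{c\ge0,\,p}\big\||\Gab f|-c|\Gab\varphi^{(p)}|\big\|_2^2\lesssim S(f)-d .
\end{equation}

{\bf Step 2: The phase, and mixed states.} Let $\varrho$ have positive eigenvalues $\lambda_i$ with orthonormal eigenfunctions $f_i$. Put $u_i=|\Gab f_i|^2$, so that $u=\sum_i\lambda_iu_i$. Relative entropy dominates the squared Hellinger distance, and hence
$$
\Delta=\sum_i\lambda_i\Big(S(f_i)-d+\int u_i\log\frac{u_i}u\Big)\ge\sum_i\lambda_i\Big(S(f_i)-d+\|\sqrt{u_i}-\sqrt u\|_2^2\Big).
$$
Every bracket on the right is nonnegative, and at least one of them, say the one with index $k$, is at most $\Delta$. For any $c\ge0$ and $p$, Theorem \ref{thm:A} with $n=0$ at the signal $c\varphi^{(p)}$ gives
\begin{align*}
1-u(p)=\sum_i\lambda_i\big(1-|\langle f_i,\varphi^{(p)}\rangle|^2\big)&\le\sum_i\lambda_i\dist(c\varphi^{(p)},f_i)^2\\
&\lesssim\sum_i\lambda_i\big\|\sqrt{u_i}-c|\Gab\varphi^{(p)}|\big\|_2^2\lesssim\Delta+\big\|\sqrt{u_k}-c|\Gab\varphi^{(p)}|\big\|_2^2 .
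\end{align*}
Take the infimum over $c$ and $p$ and apply \eqref{eq:modulus} to $f_k$.
\end{proof}

\end{document}
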